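\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\abs[1]{\lvert #1\rvert}

\title[Cliques in graphs with a forbidden subdivision]{A nearly optimal exponent for the number of cliques in graphs with a forbidden subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all sufficiently large $t$, an $n$-vertex graph with no $K_t$-subdivision has at most $2^{1.076t}n$ cliques.
The best previous bound was $2^{(1.817+o(1))t}n$, due to Fox and Wei.
A construction of Wood shows that the constant in the exponent cannot be smaller than $\frac23\log_2 3\approx 1.057$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{clique} is a possibly empty set of mutually adjacent vertices.
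A \emph{$K_t$-subdivision} in a graph consists of $t$ vertices and, for each pair of them, a path joining that pair, such that no path contains an internal vertex of another.
A graph with a $K_t$-subdivision has a $K_t$-minor, so excluding the subdivision is the weaker of the two restrictions.

Bollob\'as and Thomason~\cite{BoTh} and Koml\'os and Szemer\'edi~\cite{KoSz} showed that an $n$-vertex graph with no $K_t$-subdivision has $O(t^2n)$ edges.
By a degeneracy argument, used for minors by Norine, Seymour, Thomas, and Wollan~\cite{NSTW} and by Reed and Wood~\cite{ReWo}, such a graph has at most $2^{O(t^2)}n$ cliques.
Fomin, Oum, and Thilikos~\cite{FoOuTh} lowered the exponent to $O(t\ln t)$.
Lee and Oum~\cite{LeOu} obtained the first exponent linear in $t$, which answered a question of Wood~\cite{Wood}.
Their bounds are $2^{50t}n$ for all $t$, and $2^{(5+o(1))t}n$ as $t$ tends to infinity.

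The best known lower bound is due to Wood~\cite{Wood}.
The complement of a perfect matching with $k$ edges has $3^k$ cliques and has no $K_t$-subdivision when $t>3k/2$.
For $n\ge 4t/3$, disjoint copies of this graph give $3^{2t/3-o(t)}n$ cliques.
Fox and Wei~\cite{FoWe17} proved the matching upper bound $3^{2t/3+o(t)}n$ for graphs with no $K_t$-minor.
Shi and Wei~\cite{ShWe} and Hou and Zhao~\cite{HoZh} later treated, again for minors, cliques of a given size and maximal cliques, respectively.
For graphs with no $K_t$-subdivision, Fox and Wei~\cite{FoWe20} proved the bound $2^{(1.817+o(1))t}n$, which to our knowledge has not been improved.
They conjectured that the right answer is again $3^{2t/3+o(t)}n$, that is, $2^{(1.0566\ldots+o(1))t}n$.

We reduce the gap between the constants in the upper and lower bounds from about $0.76$ to less than $0.02$.

\begin{thm}\label{thm:main}
For all sufficiently large $t$, every $n$-vertex graph with no $K_t$-subdivision has at most $2^{1.076t}n$ cliques.
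\end{thm}

We do not prove the conjecture of Fox and Wei.
Section~\ref{sec:remarks} describes what is left.

\section{Proof of theorem}

Throughout the paper, let
\[
\beta=0.903\qquad\text{and}\qquad c=\ln(1+1/\beta)=0.74546\ldots.
\]
Note that $\ln 2<c<0.7455$ and $1.076\ln 2>0.7458$.
We write $\kappa(G)$ for the number of cliques of $G$, and $N(v)$ for the neighborhood of a vertex $v$.
The only outside result that we need is the following.

\begin{thm}[{\cite[Theorem 7.2.1]{Diestel}}]\label{thm:degree}
For $t\ge1$, a graph with no $K_t$-subdivision has average degree less than $10t^2$.
\end{thm}

As in \cite{LeOu,FoWe20}, we first pass to an induced subgraph that is almost complete.
In such a subgraph, a set of $t$ vertices extends to a $K_t$-subdivision unless its non-adjacent pairs are roughly as numerous as the remaining vertices.
After taking complements, the problem becomes the following one, and solving it is the new part of the proof.

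\begin{thm}\label{thm:indep}
For every integer $\Delta\ge1$ and every $\eta>0$, there is $m_0$ with the following property.
Let $H$ be a graph on $m\ge m_0$ vertices with maximum degree at most $\Delta$, and let $t$ be a positive integer.
If every set of $t$ vertices spans at least $m-t-2\Delta$ edges, then $H$ has at most $e^{ct+\eta m}$ independent sets.
\end{thm}

To prove Theorem~\ref{thm:indep}, we reveal an independent set gradually.
At the same time we build a fractional vertex set, to which a vertex contributes for as long as its membership is undecided.
A potential function shows that, for most independent sets, the fractional set is large relative to the number of edges it spans.
A parameter controls the trade-off between size and edges.
The procedure is local, so we can adjust this parameter until the size is close to $t$, where the hypothesis on $H$ applies.

Assigning weights to vertices in order to analyze a branching recursion is the idea of the measure and conquer method~\cite{FGK}.
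Counting independent sets by varying the fugacity continuously is familiar from the occupancy method~\cite{DJPR}.
We use both ideas, but no results from those papers.

\subsection{Enumerating cliques}

The following procedure goes back to Kleitman and Winston~\cite{KlWi} and was applied to the present problem in \cite{LeOu,FoWe20}.
Let $G$ be a graph with a fixed ordering of its vertices, and let $\mathcal F$ be a family of vertex sets with $\emptyset\in\mathcal F$.
Start with $X=V(G)$.
While $X\notin\mathcal F$, let $v$ be the first vertex of minimum degree in $G[X]$, and either \emph{reject} $v$ by replacing $X$ with $X\setminus\{v\}$, or \emph{accept} $v$ by replacing $X$ with $X\cap N(v)$.

\begin{lem}\label{lem:peel}
If $G$ has $m$ vertices and every run of the procedure accepts at most $r$ vertices, then
\[
\kappa(G)\le \sum_{0\le i\le r}\binom mi\cdot\max_{X\in\mathcal F}\kappa(G[X]).
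\]
\end{lem}
\begin{proof}
Given a clique $K$, accept a vertex exactly when it belongs to $K$.
The set $R$ of accepted vertices determines the whole run, and hence the final set $X$.
Moreover, $K$ is the union of $R$ and a clique of $G[X]$.
\end{proof}

We will combine this lemma with the standard estimate $\sum_{0\le i\le r}\binom mi\le(em/r)^r$, valid for $0<r\le m$.

\subsection{Graphs of large minimum degree}

The next observation is used in both \cite{LeOu} and \cite{FoWe20}.

\begin{lem}\label{lem:nonedges}
Let $G$ be an $m$-vertex graph with no $K_t$-subdivision, in which each vertex is non-adjacent to at most $d$ others.
Then every set of $t$ vertices contains more than $m-t-2d$ non-adjacent pairs.
\end{lem}
\begin{proof}
Let $T$ be a set of $t$ vertices.
Any two of its vertices have at least $m-t-2d$ common neighbors outside $T$.
If $T$ contained at most this many non-adjacent pairs, we could greedily choose distinct common neighbors for them and obtain a $K_t$-subdivision.
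\end{proof}

We now bound the number of cliques in a dense graph, assuming Theorem~\ref{thm:indep}.
The first case of the proof follows \cite{LeOu}.

\begin{lem}\label{lem:dense}
Let $t$ be sufficiently large, and let $G$ be an $m$-vertex graph with no $K_t$-subdivision.
If each vertex is non-adjacent to at most $m/10$ others, then $\kappa(G)\le e^{0.7457t}$.
\end{lem}
\begin{proof}
Let $u=m/t$, and suppose first that $u\ge10^4$.
By Lemma~\ref{lem:nonedges}, every set of $t$ vertices contains more than $\frac45m-t\ge m/2$ non-adjacent pairs.
In particular $m<t^2$, so $u<t$.
By averaging, in every set $X$ of at least $t$ vertices, the proportion of non-adjacent pairs exceeds $m/t^2$.
Hence $G[X]$ has minimum degree at most $(1-m/t^2)\abs X$.

Let $\mathcal F$ consist of the sets of fewer than $t$ vertices.
If a run accepts $j\ge1$ vertices, then $t\le m(1-m/t^2)^{j-1}$, and so $j\le r:=1+t(\ln u)/u$.
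We have $em/r\le eu^2/\ln u\le u^2$ and $2(\ln u)^2/u\le1/50$.
Lemma~\ref{lem:peel} therefore gives
\[
\kappa(G)\le u^{2r}2^t\le t^2e^{t/50}2^t\le e^{ct}.
\]

Now suppose that $u<10^4$.
Fix an integer $\Delta$ with $\ln(e\Delta)/\Delta\le10^{-8}$.
Let $\mathcal F$ consist of the sets $X$ for which the complement of $G[X]$ has maximum degree at most $\Delta$.
Accepting a vertex removes more than $\Delta$ vertices from $X$, so we can take $r=m/\Delta$.
The sum in Lemma~\ref{lem:peel} is then at most $(e\Delta)^{m/\Delta}\le e^{0.0001t}$.

Let $X\in\mathcal F$.
If $\abs X<t$, then $\kappa(G[X])\le2^t\le e^{ct}$.
Otherwise, by Lemma~\ref{lem:nonedges} applied to $G[X]$, the complement of $G[X]$ satisfies the hypothesis of Theorem~\ref{thm:indep}.
Taking $\eta=10^{-8}$ there, we get $\kappa(G[X])\le e^{(c+0.0001)t}$.
Thus $\kappa(G)\le e^{(c+0.0002)t}\le e^{0.7457t}$.
\end{proof}

\subsection{A weight function}

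For $z\ge0$, let
\[
h(z)=\frac{\beta z}{e^z-\beta}.
\]
The weights in our potential function come from the following lemma.

\begin{lem}\label{lem:g}
There is a differentiable function $g\colon[0,\infty)\to[0,1)$ with Lipschitz derivative that has the following properties for all $z>0$.
\begin{enumerate}[\rm (i)]
\item $0<g(z)\le10z$ and $g'(z)>-1$.
\item $g(z)(g(z)+z)\le c$.
\item If $s\ge0$ and $g(z)e^s\le\beta(g(z)+z)$, then $s\le z$ and
\[
g(z)(g(z)+z)+sg'(z)\ge h(s).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $p(z)=h(z)(h(z)+z)=\beta z^2e^z/(e^z-\beta)^2$.
For $z>0$, direct computation gives
\begin{equation}\label{eq:p}
p(z)=h(z)-zh'(z)\qquad\text{and}\qquad \frac{p'(z)}{p(z)}=\frac{2-2h(z)-z}{z}.
\end{equation}
The number $2h(z)+z-2$ has the same sign as
\[
\varphi(z)=(z-2)e^z+\beta(z+2).
\]
The function $\varphi$ is convex on $[0,\infty)$, negative at $0$, and unbounded above.
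Hence it has a unique positive zero $z_1$, and it is negative before $z_1$ and positive after.
We have $z_1>1.01$, because $0.99\,e^{1.01}>2.7181>3.01\beta$.

By \eqref{eq:p}, the function $p$ increases up to $z_1$ and decreases afterwards.
Since $h(z_1)=1-z_1/2$, its maximum value is
\[
P:=p(z_1)=1-z_1^2/4<0.745<c.
\]
The first identity in \eqref{eq:p} gives $p'(z)=-zh''(z)$, so $h$ is concave on $[0,z_1]$.

Define $g(z)=h(z)$ for $z\le z_1$.
For $z\ge z_1$, define $g(z)$ to be the positive solution of $g(z)(g(z)+z)=P$.
The two definitions agree at $z_1$, and so do their derivatives, because $p'(z_1)=0$.
Both pieces have bounded second derivative, so $g'$ is Lipschitz.
Property (ii) is immediate, and it implies $g<1$.
Since $p\le P$, we also have $g\ge h$ everywhere.
For $z\ge z_1$,
\[
g'(z)=-\frac1{2+z/g(z)}>-1,
\]
and by concavity $g'(z)\ge g'(z_1)$ for $z\le z_1$.
As $h(z)\le\beta z/(1-\beta)\le10z$ and $z_1>1$, Property (i) follows.

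Let $s$ and $z$ be as in (iii).
Then $e^s\le\beta(1+z/h(z))=e^z$, so $s\le z$.
If $z\le z_1$, then \eqref{eq:p} and concavity give
\[
g(z)(g(z)+z)+sg'(z)=h(z)+(s-z)h'(z)\ge h(s).
\]
If $z>z_1$, put $r=z/g(z)$.
We must show that $h(s)+s/(2+r)\le P$.
For $s\le z_1$, this follows from the last displayed inequality at $z_1$, since $r\ge z_1/g(z_1)$.
For $s>z_1$, the hypothesis gives $r\ge e^s/\beta-1=s/h(s)$, and we know that $2h(s)+s>2$.
Therefore
\[
h(s)+\frac s{2+r}\le h(s)+\frac{sh(s)}{2h(s)+s}=\frac{2p(s)}{2h(s)+s}\le P.\qedhere
\]
\end{proof}

\subsection{Revealing an independent set}

For $z\ge\frac13$, define
\[
b(z)=\frac c{g(z)+z}\qquad\text{and}\qquad a(z)=b(z)g(z).
\]
By the definitions and Lemma~\ref{lem:g}~(ii),
\begin{equation}\label{eq:ab}
a(z)+zb(z)=c,\qquad b(z)^2\ge a(z),\qquad\text{and}\qquad b(z)\le3.
\end{equation}

Let $H=(V,E)$ be a graph, and let $Z\ge1$.
A \emph{setting} is a vector $\zeta\in[\frac13,Z]^V$.
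Given a setting, write $a_v=a(\zeta_v)$ and $b_v=b(\zeta_v)$, and for $x\in[0,1]^V$ let
\[
\Phi_\zeta(x)=\sum_{v\in V}a_v+\sum_{v\in V}\zeta_vb_vx_v-\sum_{uv\in E}b_ub_vx_ux_v.
\]
Let $\Omega$ be the set of pairs $(I,\omega)$, where $I$ is an independent set of $H$ and $\omega\in(0,1]^I$.
We put Lebesgue measure on each cube $(0,1]^I$, with mass $1$ when $I=\emptyset$.
The total measure of $\Omega$ is then the number of independent sets of $H$.

\begin{prop}\label{prop:process}
For all $\Delta\ge1$, $Z\ge1$, and $\eta>0$, there is a constant $D$ such that the following holds for every $m$-vertex graph $H$ with maximum degree at most $\Delta$.
One can assign to each setting $\zeta$ a measurable map $x^\zeta\colon\Omega\to[0,1]^V$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\int_\Omega\exp(-\Phi_\zeta(x^\zeta))\le e^{\eta m}$.
\item If $\zeta$ and $\zeta'$ differ in one coordinate, then at every point of $\Omega$, the vectors $x^\zeta$ and $x^{\zeta'}$ differ in at most $D$ coordinates.
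\end{enumerate}
\end{prop}

The map $x^\zeta$ is computed by an algorithm with input $(I,\omega)$.
We describe the algorithm first and then prove the proposition.
Fix $\zeta$ and write $\Phi=\Phi_\zeta$.

A \emph{state} $\sigma=(A,x)$ of the algorithm consists of a set $A\subseteq V$ of \emph{active} vertices and a vector $x\in[0,1]^V$.
For an active vertex $v$, define
\begin{align*}
y_v&=b_v(1-x_v), & z_v&=\zeta_v-\sum_{u\in N(v)}b_ux_u,\\
\psi_v&=y_vg(z_v), & s_v&=\sum_{u\in N(v)\cap A}\psi_u,\\
\Lambda_v&=\psi_v+y_vz_v, & \lambda_v&=\beta(e^{\Lambda_v}-1).
\end{align*}
Initially $A=V$ and $x=0$, so that $\psi_v=a_v$, $\Lambda_v=c$, and $\lambda_v=1$.
We call $v$ \emph{crowded} if $\psi_ve^{s_v}>\beta\Lambda_v$.
To \emph{take} an active vertex $v$ is to set $x_v=1$ and remove $v$ and its neighbors from $A$.
This increases $\Phi(x)$ by $y_vz_v$, and it does not change $y_u$ or $z_u$ for any vertex $u$ that stays active.

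Fix a coloring of $V$ with $\Delta^2+1$ colors, independent of $\zeta$, in which vertices of the same color are at distance at least three.
Let $L>0$ and $0<\delta<1$ be constants to be chosen later.
The algorithm performs $M=\lceil L/\delta\rceil$ rounds of the following three steps and outputs the final vector $x$.
\begin{itemize}
\item[1.] Examine the vertices one by one, in order of color.
If the examined vertex $v$ is active and crowded, then take $v$ if $v\in I$, and remove $v$ from $A$ if $v\notin I$.
\item[2.] Simultaneously for all active $v$, increase $x_v$ by $\delta\psi_v/b_v$.
\item[3.] Take all active vertices $v\in I$ with $\omega_v>\lambda_v$, where $\lambda_v$ is computed after Step 2.
\end{itemize}

During Step 1, the numbers $y_v$ and $z_v$ of an active vertex do not change, and $s_v$ can only decrease.
So no active vertex is crowded when Step 2 begins, and Lemma~\ref{lem:g}~(iii) applies with $z=z_v$ and $s=s_v$.
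In particular $s_v\le z_v$.
Step 2 replaces $y_v$ and $z_v$ by
\begin{equation}\label{eq:step}
y_v'=y_v\bigl(1-\delta g(z_v)\bigr)\qquad\text{and}\qquad z_v'=z_v-\delta s_v.
\end{equation}
By induction, every active vertex always satisfies $0<y_v\le3$ and $0<z_v\le Z$, and $x$ stays in $[0,1]^V$.
Thus the algorithm is well defined.
While $v$ is active, $y_v$ and $z_v$ never increase.
Since $g(z)+z$ is increasing, neither do $\Lambda_v$ and $\lambda_v$.

\begin{proof}[Proof of Proposition~\ref{prop:process}]
We first prove (i).
Consider a state $\sigma=(A,x)$ at a given moment during Step 1, or at the end of a round.
Let $\Omega(\sigma)$ be the set of pairs $(J,\omega)$, where $J\subseteq A$ is independent and $\omega\in\prod_{v\in J}(0,\lambda_v]$, with Lebesgue measure as before.
The restriction of the input to $A$ belongs to $\Omega(\sigma)$, and it determines the rest of the run.
Let $x^*$ denote the output obtained by continuing from $\sigma$ with input $(J,\omega)$, and put
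\[
\Theta(\sigma)=\Phi(x)-\sum_{v\in A}\psi_v,\qquad
W(\sigma)=\int_{\Omega(\sigma)}\exp\bigl(\Theta(\sigma)-\Phi(x^*)\bigr).
\]
The initial state has $\Theta=0$, so its value of $W$ is the integral in (i).
We bound $W$ by working backwards from the end of the run.

\smallskip\noindent\emph{The final state.}
Let $g_0>0$ be the minimum of $g$ on $[\varepsilon,Z]$, where $\varepsilon=\min\{1,\eta/66\}$.
Choose $L$ with $33Ze^{-g_0L}\le\eta/2$.
Let $v$ be active at the end.
By Lemma~\ref{lem:g}~(i), we have $\Lambda_v\le11y_vz_v$.
If $z_v\le\varepsilon$, this gives $\Lambda_v\le\eta/2$.
Otherwise $z_v$ was in $[\varepsilon,Z]$ throughout, so $y_v\le3e^{-g_0L}$ by \eqref{eq:step}, and again $\Lambda_v\le\eta/2$.
In a final state we have $x^*=x$, and hence
\begin{equation}\label{eq:final}
W(\sigma)\le\prod_{v\in A}(1+\lambda_v)\le\prod_{v\in A}e^{\Lambda_v}\le e^{\eta m/2}.
\end{equation}

\smallskip\noindent\emph{Step 1.}
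Suppose that a crowded vertex $v$ is examined in state $\sigma$.
Let $\sigma_0$ be the next state if $v\notin J$, and let $\sigma_1$ be the next state if $v\in J$.
Then $\Theta(\sigma_0)=\Theta(\sigma)+\psi_v$ and $\Theta(\sigma_1)=\Theta(\sigma)+\Lambda_v+s_v$.
Integrating over $\omega_v$ in the second case, we obtain
\[
W(\sigma)=e^{-\psi_v}W(\sigma_0)+\lambda_ve^{-\Lambda_v-s_v}W(\sigma_1).
\]
The function $(1-e^{-w})/w$ is decreasing for $w>0$, and $\psi_v\le\Lambda_v$.
As $v$ is crowded, it follows that
\[
\lambda_ve^{-\Lambda_v-s_v}=\beta(1-e^{-\Lambda_v})e^{-s_v}\le\frac{\psi_v}{\Lambda_v}(1-e^{-\Lambda_v})\le1-e^{-\psi_v}.
\]
Therefore
\begin{equation}\label{eq:crowded}
W(\sigma)\le\max\{W(\sigma_0),W(\sigma_1)\}.
\end{equation}

\smallskip\noindent\emph{Steps 2 and 3.}
Let $\sigma=(A,x)$ be the state before Step 2, and let $\sigma'$ be the state after it.
For $v\in A$, we write $y_v',z_v',\psi_v'$, and so on for the values in $\sigma'$.
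All implied constants below depend only on $\Delta$ and $Z$.
Put
\[
q_v=g(z_v)(g(z_v)+z_v)+s_vg'(z_v),
\]
so that $q_v\ge h(s_v)$ by Lemma~\ref{lem:g}~(iii).
Since $g'$ is Lipschitz, \eqref{eq:step} yields
\begin{align*}
\psi_v-\psi_v'&=\delta y_v\bigl(g(z_v)^2+s_vg'(z_v)\bigr)+O(\delta^2),\\
\Lambda_v-\Lambda_v'&=\delta y_v(q_v+s_v)+O(\delta^2).
\end{align*}
Step 2 increases $\Phi(x)$ by $\delta\sum_{v\in A}\psi_vz_v+O(\delta^2m)$.
Consequently,
\begin{equation}\label{eq:theta}
\Theta(\sigma')-\Theta(\sigma)=\delta\sum_{v\in A}y_vq_v+O(\delta^2m).
\end{equation}
Define the non-negative numbers
\begin{equation}\label{eq:rho}
\rho_v=(\lambda_v-\lambda_v')e^{-\Lambda_v'}=\beta\bigl(e^{\Lambda_v-\Lambda_v'}-1\bigr)=\beta\delta y_v(q_v+s_v)+O(\delta^2).
\end{equation}

For an independent set $T\subseteq A$, let $\sigma_T$ be the state obtained from $\sigma'$ by taking the vertices of $T$.
Let $N_A(T)$ be the set of vertices of $A$ with a neighbor in $T$.
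Then
\[
\Theta(\sigma_T)=\Theta(\sigma')+\sum_{v\in T}\Lambda_v'+\sum_{u\in N_A(T)}\psi_u'.
\]
The inputs in $\Omega(\sigma)$ for which Step 3 takes exactly $T$ form a copy of $\prod_{v\in T}(\lambda_v',\lambda_v]\times\Omega(\sigma_T)$.
Hence
\begin{equation}\label{eq:split}
W(\sigma)\le e^{\Theta(\sigma)-\Theta(\sigma')}\cdot\Sigma\cdot\max_TW(\sigma_T),
\end{equation}
where
\[
\Sigma=\sum_T\Bigl(\prod_{v\in T}\rho_v\Bigr)\exp\Bigl(-\sum_{u\in N_A(T)}\psi_u'\Bigr).
\]

To estimate $\Sigma$, let $B(v)$ be the set of vertices of $A\setminus\{v\}$ at distance at most two from $v$ in $H$, so that $\abs{B(v)}\le\Delta^2$.
For each $T$, fix a maximal subset $T_0\subseteq T$ whose vertices are pairwise at distance at least three.
The vertices of $T_0$ have disjoint neighborhoods, so $\sum_{u\in N_A(T)}\psi_u'\ge\sum_{v\in T_0}s_v'$.
By maximality, $T\setminus T_0\subseteq\bigcup_{v\in T_0}B(v)$.
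Summing first over $T\setminus T_0$ and then over $T_0$ gives
\begin{equation}\label{eq:sigma}
\Sigma\le\prod_{v\in A}\Bigl(1+\rho_ve^{-s_v'}\prod_{u\in B(v)}(1+\rho_u)\Bigr)
\le\exp\Bigl(\sum_{v\in A}\rho_ve^{-s_v}+O(\delta^2m)\Bigr).
\end{equation}
Here we used $\rho_u=O(\delta)$ and $s_v'=s_v+O(\delta)$.

By \eqref{eq:theta}, \eqref{eq:rho}, and \eqref{eq:sigma}, the logarithm of $e^{\Theta(\sigma)-\Theta(\sigma')}\Sigma$ is at most
\[
\delta\sum_{v\in A}y_v\bigl(\beta e^{-s_v}(q_v+s_v)-q_v\bigr)+O(\delta^2m).
\]
Every term of this sum is non-positive, because
\[
\beta e^{-s_v}(q_v+s_v)-q_v=(1-\beta e^{-s_v})\bigl(h(s_v)-q_v\bigr)\le0.
\]
Thus \eqref{eq:split} shows that $W(\sigma)\le e^{O(\delta^2m)}\max_TW(\sigma_T)$.

Combining this with \eqref{eq:final} and \eqref{eq:crowded} over all $M$ rounds, we find that the initial value of $W$ is at most
\[
\exp\bigl(\eta m/2+O((L+1)\delta m)\bigr).
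\]
Since $L$ does not depend on $\delta$, we can choose $\delta=\delta(\Delta,Z,\eta)$ so small that (i) holds.

\smallskip
It remains to prove (ii).
Fix the input $(I,\omega)$.
Examining a vertex $v$ in Step 1 can change only $x_v$ and the activity of $v$ and its neighbors.
This does not affect the examination of a vertex at distance at least three from $v$, so each color class can be processed simultaneously.
A round therefore consists of $\Delta^2+3$ stages.
In each stage, the new value of $x_v$ and the new activity of $v$ are determined by the previous state and the setting within distance three of $v$.
Hence changing $\zeta_w$ can change the output only within distance $R=3(\Delta^2+3)M$ of $w$.
This proves (ii) with $D=(\Delta+1)^R$.
\end{proof}

\subsection{Choosing a setting}

For $x\in[0,1]^V$, write
\[
\abs x=\sum_{v\in V}x_v\qquad\text{and}\qquad Q(x)=\sum_{uv\in E}x_ux_v.
\]
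The next lemma transfers the hypothesis of Theorem~\ref{thm:indep} to fractional sets.
Its proof is an instance of pipage rounding~\cite{AgSv}.

\begin{lem}\label{lem:round}
Suppose that every set of $t$ vertices of $H$ spans at least $f\ge1$ edges.
If $x\in[0,1]^V$ and $\abs x\ge t$, then $Q(x)\ge(f-1)+(\abs x-t)$.
\end{lem}
\begin{proof}
For $j\ge t$, every set of $j$ vertices spans at least $f+j-t$ edges.
This follows by induction on $j$, deleting an end of an edge at each step.

Let $j=\lfloor\abs x\rfloor$, and decrease coordinates of $x$ until their sum is $j$.
This does not increase $Q(x)$.
If $x$ is not integral now, then it has two non-integral coordinates $x_u$ and $x_v$.
When these are replaced by $x_u+w$ and $x_v-w$, the value of $Q$ is a concave function of $w$.
So we can make one of them integral without increasing $Q(x)$.
Repeating this, we arrive at the indicator vector of a set of $j$ vertices.
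The original vector therefore satisfies $Q(x)\ge f+j-t$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Since $\eta$ is arbitrary, it suffices to prove the bound $e^{ct+3\eta m}$ for large $m$.
Let $f=m-t-2\Delta$.
If $f\le0$, then the trivial bound $2^m\le2^{t+2\Delta}$ is enough, so assume that $f\ge1$.

The function $a$ is continuous, and $a(z)\le c/z$.
Hence there are numbers $\frac13=w_0<w_1<\cdots<w_\ell=Z$, depending only on $\eta$, such that $Z\ge1$, $a(Z)\le\eta$, and $\abs{a(w_i)-a(w_{i-1})}\le\eta$ for all $i$.
We make a list of $\ell m+1$ settings.
Start with the constant setting $w_0$, change its coordinates to $w_1$ one at a time, then change them to $w_2$ one at a time, and continue until the constant setting $Z$ is reached.
Let $D$ and the maps $x^\zeta$ be given by Proposition~\ref{prop:process}, and put $K=D+2\Delta+1$.

We claim that for each $(I,\omega)\in\Omega$, some setting $\zeta$ on the list satisfies
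\begin{equation}\label{eq:claim}
\Phi_\zeta(x^\zeta)\le ct+\eta m+K.
\end{equation}
Fix $(I,\omega)$.
By \eqref{eq:ab}, for every setting $\zeta$ and every $x\in[0,1]^V$,
\begin{equation}\label{eq:phi}
\Phi_\zeta(x)=c\abs x+\sum_{v\in V}a_v(1-x_v)-\sum_{uv\in E}b_ub_vx_ux_v.
\end{equation}
If the last setting gives $\abs{x^\zeta}<t$, then \eqref{eq:claim} follows from \eqref{eq:phi} and $a(Z)\le\eta$.

Next suppose that the first setting gives a vector $x=x^\zeta$ with $\abs x\ge t$.
Write $a=a(\frac13)$ and $b=b(\frac13)$.
Since $g<1$, we have $b>3c/4>\frac13$, and so $b^2\ge b/3=c-a$.
We also have $b^2\ge a$.
By Lemma~\ref{lem:round},
\begin{align*}
\Phi_\zeta(x)&=am+(c-a)\abs x-b^2Q(x)\\
&\le am+(c-a)\abs x-a(f-1)-(c-a)(\abs x-t)\\
&=ct+a(2\Delta+1).
\end{align*}
As $a<1$, this gives \eqref{eq:claim}.

In the remaining case, $\abs{x^\zeta}$ is less than $t$ at the start of the list and at least $t$ at its end.
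By Proposition~\ref{prop:process}~(ii), some setting $\zeta$ on the list gives a vector $x=x^\zeta$ with $t\le\abs x\le t+D$.
Let $\alpha=\min_va_v$ for this setting.
Then $a_v\le\alpha+\eta$ for all $v$, and $b_ub_v\ge\sqrt{a_ua_v}\ge\alpha$ by \eqref{eq:ab}.
From \eqref{eq:phi} and Lemma~\ref{lem:round}, we obtain
\begin{align*}
\Phi_\zeta(x)&\le c\abs x+\eta m+\alpha\bigl(m-\abs x-Q(x)\bigr)\\
&\le c(t+D)+\eta m+\alpha(2\Delta+1).
\end{align*}
This completes the proof of \eqref{eq:claim}.

It follows that at every point of $\Omega$,
\[
1\le e^{ct+\eta m+K}\sum_\zeta\exp\bigl(-\Phi_\zeta(x^\zeta)\bigr),
\]
where the sum is over the list.
Integrating over $\Omega$ and applying Proposition~\ref{prop:process}~(i), we see that $H$ has at most $(\ell m+1)e^{ct+2\eta m+K}$ independent sets.
Since $\ell$ and $K$ do not depend on $m$, this is at most $e^{ct+3\eta m}$ when $m$ is large.
\end{proof}

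\subsection{Finishing the proof}

We now deduce Theorem~\ref{thm:main}.
Let $t$ be large, and let $G$ be a graph on $n\ge1$ vertices with no $K_t$-subdivision.
By Theorem~\ref{thm:degree}, the vertices of $G$ can be ordered so that each has fewer than $10t^2$ later neighbors.
Let $G_v$ be the subgraph induced on the later neighbors of $v$.
Classifying the non-empty cliques by their first vertex gives
\[
\kappa(G)=1+\sum_{v\in V(G)}\kappa(G_v).
\]

Apply Lemma~\ref{lem:peel} to $G_v$, where $\mathcal F$ consists of the sets $X$ in which each vertex is non-adjacent to at most $\abs X/10$ others.
Accepting a vertex multiplies $\abs X$ by at most $\frac9{10}$, so a run accepts $O(\ln t)$ vertices.
The sum in Lemma~\ref{lem:peel} is therefore $e^{O(\ln^2t)}$.
By Lemma~\ref{lem:dense}, every $X\in\mathcal F$ satisfies $\kappa(G_v[X])\le e^{0.7457t}$.
Hence
\[
\kappa(G)\le1+e^{0.7457t+O(\ln^2t)}n\le e^{0.7458t}n\le2^{1.076t}n.
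\]

\section{Remarks}\label{sec:remarks}

Let $\gamma$ be the infimum of the constants for which $n$-vertex graphs with no $K_t$-subdivision have at most $2^{(\gamma+o(1))t}n$ cliques.
Wood's construction and Theorem~\ref{thm:main} give
\[
1.056<\tfrac23\log_23\le\gamma\le1.076.
\]
We have not estimated how large $t$ must be in Theorem~\ref{thm:main}, so for small $t$ it does not replace the explicit bound of Lee and Oum.

The passage from Theorem~\ref{thm:indep} to Theorem~\ref{thm:main} can be made to lose an arbitrarily small amount in the constant.
The conjecture of Fox and Wei would therefore follow from Theorem~\ref{thm:indep} with $c$ replaced by $\frac23\ln3=0.7324\ldots$.
Adjusting $\beta$ in our proof is not enough for this.
The proof needs both $c\ge\ln(1+1/\beta)$ and $c\ge p(1)=\beta e/(e-\beta)^2$.
The first expression decreases with $\beta$, the second increases, and both exceed $0.744$ at $\beta=0.905$.

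A proof of the conjecture must be almost exact on graphs quite different from Wood's example.
The complement of $k$ disjoint $4$-cycles has $7^k$ cliques.
Any $t$ of its vertices contain at least $2t-4k$ non-adjacent pairs, while only $4k-t$ other vertices are available to join these pairs.
So this graph has no $K_t$-subdivision when $t>8k/3$.
It gives the base $7^{3/8}\approx2.074$, very close to the conjectured base $3^{2/3}\approx2.080$.

\end{document}
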